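\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Tensor products of uniserial representations]{Socle series and unique factorization for tensor products of uniserial representations of the Lie algebra $\mathfrak{sl}(2)\ltimes V(m)$}
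\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniserial modules of $\g_m=\slt\ltimes V(m)$, $m\ge1$, are the modules of type $Z$ together with exceptional modules of lengths 2, 3 and 4. Cagliero and G\'omez Rivera computed $\soc(V\otimes W)$ for $V$ and $W$ of type $Z$ and conjectured the answer for arbitrary $V$ and $W$ of length 2.

We prove their conjecture and determine $\soc(V\otimes W)$ for every pair of uniserial $\g_m$-modules. For every pair of type $Z$ we give a closed formula for the $\slt$-decomposition of all the terms of the socle series of $V\otimes W$. We also show, for every $m$, that a tensor product of any number of non-trivial modules of type $Z$ determines its factors. This was known for two factors and $m\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\F$ has characteristic zero. Apart from some auxiliary spaces of polynomials, all modules are finite dimensional.

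A classification of the indecomposable modules of a non-semisimple Lie algebra is out of reach already in the abelian case of dimension 2 \cite{GP}. One therefore looks for smaller classes that can be described completely. Piard \cite{Pi} studied the $\slt\ltimes\CC^2$-modules with irreducible top. Cagliero and Szechtman \cite{CS} classified the uniserial modules of $\g_m=\slt\ltimes V(m)$, where $V(m)$ is the irreducible $\slt$-module of highest weight $m\ge1$, regarded as an abelian ideal. Their list, recalled in Theorem \ref{thm:CS}, contains the modules $Z(a,\ell)$ and $Z(a,\ell)^*$, said to be of \emph{type $Z$}, and exceptional modules of lengths 2, 3 and 4.

The study of the tensor products of these modules was begun by Cagliero and G\'omez Rivera \cite{CG1}. For $V$ and $W$ of type $Z$ they computed $\soc(V\otimes W)$, and they obtained the socle series in the cases where $\soc(V\otimes W)=\soc(V)\otimes\soc(W)$. They deduced that $V\otimes W$ determines $V$ and $W$ if $m\ne2$. For two arbitrary uniserials of length 2 they proposed a description of the socle \cite[Conjecture 3.4]{CG1}. In \cite{CG2} they proved further cases of this conjecture, those needed for the standard faithful uniserials of the Galilean algebra $\slt\ltimes\mathfrak h_n$, and left the general case open. Both papers rely on explicit computations with Clebsch--Gordan coefficients. We know of no later progress.

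\medskip

We prove three results. The first, Theorem \ref{thm:socle}, gives $\soc(V\otimes W)$ for \emph{all} uniserial $\g_m$-modules $V$ and $W$. Its main step is Theorem \ref{thm:length2}, which proves the conjecture. We show that an irreducible summand of the socle outside $\soc(V)\otimes\soc(W)$ produces a common eigenvector of two Casimir operators on a space of invariants of four binary forms. Such a vector exists only when that space is a line. This last fact belongs to the theory of the Racah algebra and Leonard pairs \cite{GVZ,Hu,Te}, and we include a short proof.

The second result, Theorem \ref{thm:series}, gives $\soc^k(V\otimes W)$ for \emph{all} $k$ and all $V$, $W$ of type $Z$. The case $k=1$ is the decomposition in the main theorem of \cite{CG1}. By duality one also gets the radical series. The proof realizes the modules in spaces of polynomials, where membership in a term of either series becomes a condition on an order of vanishing or on finite differences.

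The third result, Theorem \ref{thm:factorization}, is unique factorization for tensor products of any number of modules of type $Z$, for every $m$. It answers two questions from the introduction of \cite{CG1}, one about $m=2$ and one about more than two factors. The model for such statements is Rajan's theorem \cite{Ra} on irreducible modules of a simple Lie algebra (see also \cite{VV}). As in those papers, we factor a character. Ours records the Jordan blocks of a highest weight vector of $V(m)$ as well as the weights.

The following problems are not solved here.
\begin{itemize}
\item Find $\soc^k(V\otimes W)$ for $k\ge2$ when $V$ or $W$ is exceptional.
\item Decide whether unique factorization holds when exceptional factors are allowed.
\item Decide when $V\otimes W$ is indecomposable, as asked in \cite{CG1}.
\end{itemize}

\section{Preliminaries}

\subsection{Binary forms and their invariants}\label{sec:forms}

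We refer to \cite{Ol} for the classical facts used here. Let $R_a\subset\F[x_1,x_2]$ be the space of forms of degree $a$. The operators
\[
e=x_1\partial_{x_2},\qquad h=x_1\partial_{x_1}-x_2\partial_{x_2},\qquad f=x_2\partial_{x_1}
\]
make $R_a$ a copy of $V(a)$. Then $V(a)\otimes V(b)$ is the space of polynomials of bidegree $(a,b)$ in $x=(x_1,x_2)$ and $y=(y_1,y_2)$. Put
\[
\omega=x_1y_2-x_2y_1,\qquad \Omega=\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}.
\]
The summands of $V(a)\otimes V(b)$ are the $V(a+b-2p)$ with $0\le p\le\min\{a,b\}$, and their highest weight vectors are
\begin{equation}\label{eq:hw}
\omega^p\,x_1^{a-p}\,y_1^{b-p}.
\end{equation}
If $\omega^pF$ has bidegree $(a,b)$, the Leibniz rule and Euler's identity give
\begin{equation}\label{eq:Omega}
\omega\Omega(\omega^pF)=p(a+b-p+1)\,\omega^pF+\omega^{p+1}\Omega F .
\end{equation}
So $\omega\Omega$ acts on $V(a+b-2p)$ by $p(a+b-p+1)$, which is strictly increasing in $p$ in the above range. Equivalently, $4\omega\Omega=(a+b)(a+b+2)-C$, where $C$ is the Casimir element that acts on $V(n)$ by $n(n+2)$.

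Now consider
\[
H=H(n_1,n_2,n_3,n_4)=\big(V(n_1)\otimes V(n_2)\otimes V(n_3)\otimes V(n_4)\big)^{\slt},
\]
a space of polynomials in four pairs of variables. We write $(ij)$ and $K_{ij}$ for $\omega$ and $\omega\Omega$ in the $i$-th and $j$-th pairs. The operators $K_{ij}$ preserve $H$. They are, up to affine changes, the intermediate Casimir operators of the Racah problem. Part (ii) below expresses a known property of these operators (see \cite{GVZ,Hu,Te}).

\begin{lemma}\label{lem:racah}
Assume that $H\ne0$.
\begin{enumerate}[(i)]
\item $\dim H=1$ if and only if some $n_i$ is zero or is the sum of the other three.
\item If $K_{12}$ and $K_{23}$ have a common eigenvector in $H$, then $\dim H=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first fundamental theorem, $H$ is spanned by monomials $\prod_{i<j}(ij)^{p_{ij}}$. The degrees determine $2(p_{12}-p_{34})=n_1+n_2-n_3-n_4$, and likewise $p_{13}-p_{24}$ and $p_{14}-p_{23}$. Hence each of these monomials is a fixed monomial $G$, in which any two brackets share an index, times a monomial of a fixed degree $N$ in
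\[
A=(12)(34),\qquad B=(14)(23),\qquad (13)(24)=A+B .
\]
As $A/B$ is not constant, the elements $F_k=GA^kB^{N-k}$, $0\le k\le N$, form a basis of $H$.

For every $i$ we have $n_i\ge N$ and $\sum_{j\ne i}n_j-n_i\ge2N$. Since the brackets of $G$ meet pairwise, some index $i$ occurs in none of them or in all of them. For that index one of the two inequalities is an equality. This proves (i).

In the first two pairs of variables, $\Omega$ sends $(1u)(2v)$ to $(uv)$ for $u,v\in\{3,4\}$. The monomial $F_k$ does not contain both $(13)$ and $(24)$, so \eqref{eq:Omega} gives
\[
K_{12}F_k=\theta_kF_k-\beta_kF_{k+1}.
\]
Here $\theta_0<\dots<\theta_N$ are integers, and $\beta_k$ is the product of the exponents of $(14)$ and $(23)$ in $F_k$. Thus $\beta_k\ne0$ exactly when $k<N$. Exchanging the indices 1 and 3 exchanges $A$ and $B$ up to sign. Therefore
\[
K_{23}F_k=\theta'_kF_k-\beta'_kF_{k-1},\qquad\text{with $\beta'_k\ne0$ exactly when $k>0$.}
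\]
Let $v$ be a common eigenvector. If the first basis vector occurring in $v$ were $F_k$ with $k>0$, then $F_{k-1}$ would occur in $K_{23}v$, which is impossible. So $F_0$ occurs in $v$, and $K_{12}v=\theta_0v$. That is, $v$ belongs to the least eigenvalue of $K_{12}$.

Let $C_S$ denote the Casimir element acting on the factors indexed by $S$. We have $C_{12}+C_{13}+C_{23}=C_{123}+C_1+C_2+C_3$, and $C_{123}=C_4$ on $H$. Hence $K=K_{12}+K_{13}+K_{23}$ is a scalar on $H$, and $v$ is an eigenvector of $K_{13}$ too. Permuting the indices in the previous paragraph, we see that $v$ belongs to the least eigenvalue of each of the three operators. So the trace of $K$ is $N+1$ times the sum of the three least eigenvalues. Each operator has $N+1$ distinct integer eigenvalues, and this forces $N=0$.
\end{proof}

\subsection{Uniserial representations of \texorpdfstring{$\slt\ltimes V(m)$}{sl(2) x V(m)}}

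Fix $m\ge1$ and let $\rr=R_m$ be the radical of $\g_m$. For any $\g_m$-module $U$ we have $\soc(U)=U^\rr$ \cite[Lemma 2.1]{CG1}. Since $\rr$ is abelian, induction and polarization give
\begin{equation}\label{eq:sock}
\soc^k(U)=\{u:\rr^ku=0\}=\{u:\varphi^ku=0\text{ for all }\varphi\in\rr\}.
\end{equation}
In particular $\soc^k(U)$ is the annihilator of $\rad^k(U^*)=\rr^kU^*$.

A module $V$ is \emph{uniserial} if all the factors of its socle series are irreducible. We then write $V=V(a_0)\oplus\dots\oplus V(a_\ell)$ as an $\slt$-module, in such a way that
\[
V^{(t)}:=\soc^{t+1}(V)=V(a_0)\oplus\dots\oplus V(a_t).
\]
We call $(a_0,\dots,a_\ell)$ the \emph{sequence} of $V$. The dual module has the reversed sequence. The next theorem is \cite[Theorem 10.1]{CS}. See \cite[\S2.3]{CG1} regarding the ground field.

\begin{theorem}\label{thm:CS}
Up to reversal, the sequences of the uniserial $\g_m$-modules are:
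\begin{itemize}
\item $(a,a+m,\dots,a+\ell m)$, with $a,\ell\ge0$;
\item $(a,b)$, with $V(m)\subset V(a)\otimes V(b)$;
\item $(0,m,c)$, with $0\le c\le2m$ and $c\equiv2m\pmod4$;
\item $(0,m,m,0)$, if $m\equiv0\pmod4$.
\end{itemize}
The sequence determines the module up to isomorphism, except for $(0,m,m,0)$, which belongs to a one-parameter family.
\end{theorem}

The modules in the first two lines are denoted by $Z(a,\ell)$ and $E(a,b)$. If $\rr$ acts by multiplication on $M(a)=\bigoplus_{i\ge0}R_{a+im}$, then
\begin{equation}\label{eq:model}
Z(a,\ell)^*\simeq M(a)\Big/\bigoplus_{i>\ell}R_{a+im}.
\end{equation}

We call $V$ \emph{graded} if its summands can be chosen so that $\rr V(a_i)\subset V(a_{i-1})$ for $i\ge1$, and in that case we always choose them so. In general, keeping only the components $V(a_i)\to V(a_{i-1})$ of the action of $\rr$ gives a graded uniserial module $\gr V$ with the same sequence. By Theorem \ref{thm:CS}, $V$ is graded unless, possibly, its sequence is $(0,m,m,0)$.

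\section{The socle of the tensor product of two arbitrary uniserial modules}

\subsection{General considerations}

Let $V$ and $W$ be uniserial, with sequences $(a_0,\dots,a_\ell)$ and $(b_0,\dots,b_{\ell'})$. Set $U=V\otimes W$ and
\[
U_t=\bigoplus_{i+j=t}V(a_i)\otimes V(b_j),\qquad
S_t=S_t(V,W)=(U_{\le t})^\rr/(U_{\le t-1})^\rr,
\]
where $U_{\le t}=U_0\oplus\dots\oplus U_t$. Then $S_0=V(a_0)\otimes V(b_0)$ and $\soc(U)\simeq\bigoplus_tS_t$. If $V$ and $W$ are graded, then $S_t\simeq U_t^\rr$, which is the space considered in \cite{CG1}. In general, taking the component in $U_t$ gives an embedding
\begin{equation}\label{eq:gr}
S_t(V,W)\hookrightarrow S_t(\gr V,\gr W).
\end{equation}
Since $U_{\le t}\subset V^{(t)}\otimes W^{(t)}$, we also have $S_t(V,W)=S_t(V^{(t)},W^{(t)})$.

The following reduction to length 2 comes from \cite[Proposition 3.2 and the proof of Theorem 3.5]{CG1}.

\begin{lemma}\label{lem:glue}
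Let $V$ and $W$ be graded and let $t\ge1$. If $t>\min\{\ell,\ell'\}$, then $S_t=0$. Otherwise a non-zero element of $U_t^\rr$ has a non-zero component in every $V(a_i)\otimes V(b_{t-i})$, $0\le i\le t$. Moreover, $S_t$ is multiplicity free, and it contains $V(\mu)$ if and only if
\[
V(\mu)\subset S_1\big(E(a_i,a_{i+1}),E(b_j,b_{j+1})\big)\quad\text{for all $i,j\ge0$ with $i+j=t-1$.}
\]
\end{lemma}

\begin{proof}
Write $u\in U_t$ as $\sum_{i=0}^tu_i$ with $u_i\in V(a_i)\otimes V(b_{t-i})$, where $u_i=0$ if $i>\ell$ or $t-i>\ell'$. Then $u$ is $\rr$-invariant if and only if
\begin{equation}\label{eq:chain}
(1\otimes\varphi)u_i+(\varphi\otimes1)u_{i+1}=0\qquad(\varphi\in\rr,\ 0\le i<t).
\end{equation}
For $1\le i\le\ell$, the $\slt$-map $V(a_i)\to\Hom(\rr,V(a_{i-1}))$ is non-zero, hence injective. The same holds for $W$. So in \eqref{eq:chain} each of $u_i$, $u_{i+1}$ determines the other, and one vanishes only if the other does. This gives the first two assertions and an embedding of $S_t$ in the multiplicity free module $V(a_0)\otimes V(b_t)$.

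The $i$-th equation in \eqref{eq:chain} is the one that defines the $i$-th space $S_1$ in the statement. A highest weight vector of weight $\mu$ in $V(a_i)\otimes V(b_{t-i})$ is unique up to a scalar. Hence non-zero highest weight solutions of the separate equations can be rescaled successively to give a solution of the whole system.
\end{proof}

\subsection{Modules of length 2}

\begin{theorem}\label{thm:length2}
The module $S_1=S_1(E(a,b),E(c,d))$ is isomorphic to $V(\mu)$ in the cases below, and it is zero in all other cases.
\[
\begin{array}{l|l}
\text{Condition}&\mu\\ \hline
a=0&d\\
c=0&b\\
(b,d)=(c,a)&0\\
(b,d)=(a+m,\,c+m)&a+c+m\\
(b,d)=(a+m,\,c-m)\text{ and }c\ge a+m&c-a-m\\
(b,d)=(a-m,\,c+m)\text{ and }a\ge c+m&a-c-m\\
(b,d)=(m-a,\,m-c)\text{ and }m\ge a+c&m-a-c
\end{array}
\]
In particular, \cite[Conjecture 3.4]{CG1} is true.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:glue}, $V(\mu)$ can occur in $S_1$ only if there are $\slt$-embeddings
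\[
\eta':V(\mu)\to V(a)\otimes V(d),\qquad \eta'':V(\mu)\to V(b)\otimes V(c).
\]
Assume that they exist. The action of $\rr$ gives embeddings $V(d)\to\rr^*\otimes V(c)$ and $V(b)\to V(a)\otimes\rr^*$. Composing them with $\eta'$ and $\eta''$, we obtain two non-zero elements
\[
\Theta',\Theta''\in\Hom_{\slt}\big(V(\mu),V(a)\otimes\rr^*\otimes V(c)\big)\simeq H(a,m,c,\mu).
\]
By \eqref{eq:chain}, $V(\mu)\subset S_1$ if and only if $\Theta'$ and $\Theta''$ are proportional.

The image of $\Theta'$ involves only the summand $V(d)$ of $\rr^*\otimes V(c)$, so $\Theta'$ is an eigenvector of $K_{23}$. In the same way $\Theta''$ is an eigenvector of $K_{12}$. By Lemma \ref{lem:racah}(ii), they are proportional if and only if $\dim H(a,m,c,\mu)=1$. By Lemma \ref{lem:racah}(i), we conclude that $V(\mu)\subset S_1$ if and only if
\begin{equation}\label{eq:criterion}
\begin{gathered}
V(\mu)\text{ occurs in both }V(a)\otimes V(d)\text{ and }V(b)\otimes V(c),\text{ and}\\
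\text{one of $a,m,c,\mu$ is zero or is the sum of the other three.}
\end{gathered}
\end{equation}

The possibilities $a=0$ (so that $b=m$), $c=0$ (so that $d=m$) and $\mu=0$ give the first three rows. For the others we use the triangle inequalities.
\begin{itemize}
\item We have $\mu\le b+c\le a+m+c$ and $\mu\le a+d\le a+c+m$. So $\mu=a+c+m$ forces the fourth row.
\item We have $c\le b+\mu\le a+m+\mu$ and $c\le d+m\le a+\mu+m$. So $c=a+m+\mu$ forces the fifth row. Symmetrically, $a=c+m+\mu$ forces the sixth.
\item We have $m\le a+b\le a+c+\mu$ and $m\le c+d\le c+a+\mu$. So $m=a+c+\mu$ forces the seventh row.
\end{itemize}
Conversely, $\mu=a+d=b+c$ in the fourth row and $\mu=|a-d|=|b-c|$ in the last three, so \eqref{eq:criterion} holds there.

Finally we check that $\mu$ is unique. This is clear from \eqref{eq:criterion} if $a=0$ or $c=0$. If $a,c>0$, the last four rows exclude each other. The third row excludes the fourth, and when it holds together with one of the last three, both give $\mu=0$.
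\end{proof}

\subsection{Modules of arbitrary length}

\begin{theorem}\label{thm:socle}
Let $V$ and $W$ be any two uniserial $\g_m$-modules, with sequences $(a_0,\dots,a_\ell)$ and $(b_0,\dots,b_{\ell'})$. Then
\[
\soc(V\otimes W)\simeq V(a_0)\otimes V(b_0)\ \oplus\bigoplus_{t=1}^{\min\{\ell,\ell'\}}S_t,
\]
and each $S_t$ in this sum is zero or irreducible. We have $S_t\simeq V(\mu)$ if and only if, possibly after exchanging $V$ and $W$, one of the following holds:
\begin{enumerate}[(i)]
\item $V^{(t)}\simeq Z(a_0,t)$, $W^{(t)}\simeq Z(b_0,t)$ and $\mu=a_0+b_0+tm$;
\item $V^{(t)}\simeq Z(a_0,t)$, $W^{(t)}\simeq Z(b_t,t)^*$ and $\mu=b_t-a_0\ge0$;
\item $W^{(t)}\simeq(V^{(t)})^*$ and $\mu=0$;
\item $t=1$, $a_0=0$ and $\mu=b_1$;
\item $t=1$, $a_0+a_1=b_0+b_1=m$ and $\mu=m-a_0-b_0\ge0$;
\item $t=2$ and $(a_0,a_1,a_2)=(b_0,b_1,b_2)=(0,m,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:gr}, Lemma \ref{lem:glue} and Theorem \ref{thm:length2}, $S_t$ is zero or irreducible for $t\ge1$, and zero for $t>\min\{\ell,\ell'\}$. For $t=1$ the list restates Theorem \ref{thm:length2}. So let $t\ge2$. We may assume that $V=V^{(t)}$ and $W=W^{(t)}$.

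We first show that $S_t\simeq V(0)$ if and only if $W\simeq V^*$. If $S_t\simeq V(0)$, there is a $\g_m$-invariant $u\in U_{\le t}$ that is not in $U_{\le t-1}$. By \eqref{eq:gr} and Lemma \ref{lem:glue}, its component in each $V(a_i)\otimes V(b_{t-i})$ is a non-zero $\slt$-invariant. Thus $u$, viewed as a homomorphism $V^*\to W$, is block triangular with invertible diagonal blocks. Conversely, an isomorphism $V^*\to W$ preserves the socle series and induces isomorphisms on its factors. It is therefore an invariant of $U_{\le t}$ outside $U_{\le t-1}$.

If both modules are of type $Z$, then \cite[Theorem 3.5]{CG1} says that $S_t\simeq V(\mu)$ exactly in cases (i) and (ii). It remains to treat $\mu>0$ when one module, say $V$, is not of type $Z$. Suppose that $V(\mu)\subset S_t$. Then $V(\mu)$ occurs in each of the spaces $S_1$ of Lemma \ref{lem:glue}. By Theorem \ref{thm:CS}, the sequence of $V$ either ends with $(m,0)$ or is $(0,m,c)$ with $0<c<2m$.

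In the first case we apply \eqref{eq:criterion} to $E(m,0)$ and $E(b_0,b_1)$. It says that $\mu=b_0$ and that one of $m,m,\mu,\mu$ is zero or is the sum of the others. This is impossible for $\mu>0$.

In the second case $t=2$, and the pair $E(0,m)$, $E(b_1,b_2)$ gives $\mu=b_2$. For the pair $E(m,c)$, $E(b_0,b_1)$, the last four rows of Theorem \ref{thm:length2} would require $c\in\{0,2m\}$. Since $m,\mu>0$, only the second row can apply. Hence $b_0=0$, $b_1=m$ and $\mu=c$, which is (vi). Conversely, in case (vi) both modules are graded and both pairs give $V(\mu)$, so $S_2\simeq V(\mu)$ by Lemma \ref{lem:glue}.
\end{proof}

\begin{remark}
For modules of type $Z$ the socle is multiplicity free \cite[Theorem 3.5]{CG1}. This fails in general. For example, if $m$ is even and $2c\ge m$, then $\soc(E(0,m)\otimes E(c,c))\simeq V(c)\oplus V(c)$.
\end{remark}

\section{The socle series of the tensor product of two modules of type $Z$}

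\subsection{The multiplicity formula}

Let $U=V\otimes W$ with $V$ and $W$ of type $Z$, of lengths $\ell+1$ and $\ell'+1$. Since $\rr U_t\subset U_{t-1}$, \eqref{eq:sock} gives
\[
\soc^k(U)=\bigoplus_{t<k}U_t\ \oplus\ \bigoplus_{t=k}^{\ell+\ell'}S^k_t,\qquad\text{where } S^k_t=\soc^k(U)\cap U_t.
\]
So we must find $S^k_t$ for $1\le k\le t\le\ell+\ell'$. We write $n_+=\max\{n,0\}$, and $[r,s]$ for the set of integers $i$ with $r\le i\le s$. For $p\ge0$ let
\[
\iota_a(p)=\big\lceil(p-a)_+/m\big\rceil=\min\{i\ge0:a+im\ge p\}.
\]
When $V=Z(a,\ell)$, we parametrize the possible highest weights $\mu\ge0$ of $U_t$ by an integer $p\ge0$, and attach to $p$ an interval $J$, as follows.
\begin{itemize}
\item If $W=Z(b,\ell')$, then $\mu=a+b+tm-2p$ and $J=[\iota_a(p),\,t-\iota_b(p)]$.
\item If $W=Z(b,\ell')^*$, put $\delta=b-a+(\ell'-t)m$. Then $\mu=\delta+2p$ with $p+\delta\ge0$, and $J=[\iota_a(p),\,t]$.
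\end{itemize}
In both cases let $I=J\cap[t-\ell',\ell]$. By the Clebsch--Gordan formula, $I$ is the set of those $i$ for which $V(a_i)\otimes V(b_{t-i})$ is a summand of $U_t$ containing $V(\mu)$.

\begin{theorem}\label{thm:series}
Let $1\le k\le t\le\ell+\ell'$ and put $\kappa=(k-p)_+$.
\begin{enumerate}[(i)]
\item Let $U$ be $Z(a,\ell)\otimes Z(b,\ell')$ or $Z(a,\ell)\otimes Z(b,\ell')^*$, and in the former case assume that $(a,b,t-k)\ne(0,0,0)$. The multiplicity of $V(\mu)$ in $S^k_t$ is
\[
\big(|I|-(|J|-\kappa)_+\big)_+ .
\]
\item Let $U=Z(0,\ell)\otimes Z(0,\ell')$ and $k=t$. Let $\bar I$ and $\bar J$ be the images of $I$ and $J$ under $i\mapsto|2i-t|$, with $0$ removed if $t+p$ is odd. The multiplicity of $V(\mu)$ in $S^t_t$ is
\[
|I|-\min\big\{|\bar I|,\ (|\bar J|-\lfloor\kappa/2\rfloor)_+\big\}.
\]
\item If $U=Z(a,\ell)^*\otimes Z(b,\ell')^*$, then $S^k_t=0$.
\end{enumerate}
\end{theorem}

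Part (iii) is contained in \cite[Corollary 3.8]{CG1} and is stated for completeness. We prove the remaining parts in the next two subsections.

\subsection{The case \texorpdfstring{$Z(a,\ell)\otimes Z(b,\ell')$}{Z x Z}}

We first compute the submodules $\rr^kM$ of $M=M(a)\otimes M(b)$. Let $M_t$ be the sum of the spaces of polynomials in $x,y$ of bidegree $(a+im,b+jm)$ with $i,j\ge0$ and $i+j=t$. After rescaling each of these spaces by $(-1)^j$, we may assume that $\varphi\in\rr$ acts as multiplication by $\varphi(x)-\varphi(y)$.

Write $X=x_1$ and $Y=y_1$. By \eqref{eq:hw}, the highest weight vectors of weight $a+b+tm-2p$ in $M_t$ form the space $\omega^p\cP_{t,p}$, where $\cP_{t,p}$ consists of the polynomials
\begin{equation}\label{eq:P}
P=\sum_{i\in J}\gamma_i\,X^{a+im-p}\,Y^{b+(t-i)m-p},\qquad J=[\iota_a(p),t-\iota_b(p)].
\end{equation}
Such a $P$ is a fixed monomial times a form of degree $|J|-1$ in $X^m,Y^m$. Hence the following three conditions are equivalent:
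\begin{itemize}
\item $P$ vanishes to order at least $\kappa$ at $(1,1)$;
\item $P$ is divisible by $(X^m-Y^m)^\kappa$;
\item $\sum_i\gamma_i\,\pi(i)=0$ for every polynomial $\pi$ of degree less than $\kappa$.
\end{itemize}
For $0\le k\le t$, let $\cL^k_{t,p}\subset\cP_{t,p}$ be defined by these conditions with $\kappa=(k-p)_+$. In the \emph{symmetric case} $a=b=t-k=0$ we require in addition that $P(Y,X)=(-1)^{t+p}P(X,Y)$.

\begin{lemma}\label{lem:transv}
Let $N\subset M$ be an $\slt$-submodule containing $\omega^qQ(X,Y)$, with $Q$ homogeneous. For $0\le s\le m$, the space $\rr N$ contains $\omega^{q+s}D_sQ$, where
\[
D_s=X^{m-s}\partial_Y^s-(-1)^s\,Y^{m-s}\partial_X^s .
\]
\end{lemma}

\begin{proof}
Take new variables $\xi_1,\xi_2$ and put $X_\xi=\xi_1x_1+\xi_2x_2$, $Y_\xi=\xi_1y_1+\xi_2y_2$. Consider $F=X_\xi^m-Y_\xi^m$ and $G=\omega^qQ(X_\xi,Y_\xi)$ as forms in $\xi$. The coefficients of $F$ have the shape $\varphi(x)-\varphi(y)$ with $\varphi\in\rr$. Those of $G$ are the elements $f^n(\omega^qQ)/n!$ of $N$. So the transvectant
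\[
\sum_{n=0}^s(-1)^n\binom sn\big(\partial_{\xi_1}^{s-n}\partial_{\xi_2}^nF\big)\big(\partial_{\xi_1}^n\partial_{\xi_2}^{s-n}G\big)
\]
has its coefficients in $\rr N$. The linear substitution $\xi\mapsto(X_\xi,Y_\xi)$ has determinant $\omega$. Therefore this transvectant is $\omega^s$ times the one computed in the variables $X_\xi,Y_\xi$. It thus equals $\frac{m!}{(m-s)!}\,\omega^{q+s}(D_sQ)(X_\xi,Y_\xi)$. Now set $\xi=(1,0)$.
\end{proof}

\begin{proposition}\label{prop:powers}
For $0\le k\le t$, the highest weight vectors of weight $a+b+tm-2p$ in $\rr^kM_{t-k}$ form the space $\omega^p\cL^k_{t,p}$.
\end{proposition}

\begin{proof}
Write the space of these vectors as $\omega^p\cQ$, with $\cQ\subset\cP_{t,p}$. At the point $x=y=(1,0)$, the elements of $\rr^kM$ vanish to order at least $k$, while $\omega$ vanishes to order exactly 1. In the symmetric case $M_0=\F$, so exchanging $x$ and $y$ multiplies the elements of $\rr^tM_0$ by $(-1)^t$. It also changes the sign of $\omega$. Hence $\cQ\subset\cL^k_{t,p}$.

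We prove equality by induction on $k$, keeping $t-k$ fixed. The case $k=0$ is clear. For $k\ge1$, the induction hypothesis and Lemma \ref{lem:transv} give
\begin{equation}\label{eq:step}
D_s\,\cL^{k-1}_{t-1,p-s}\subset\cQ\qquad(0\le s\le\min\{m,p\}).
\end{equation}
If $P\in\cL^k_{t,p}$ and $P(1,1)=0$, then $P=(X^m-Y^m)P'=D_0P'$ with $P'\in\cL^{k-1}_{t-1,p}$, so $P\in\cQ$. We may therefore assume that some element of $\cL^k_{t,p}$ is non-zero at $(1,1)$, and it suffices to find one such element in $\cQ$. This assumption implies that $p\ge k$, that $J\ne\emptyset$, and that $t+p$ is even in the symmetric case.

\smallskip
\noindent\emph{The case $|J|\ge2$.}
Here $\cP_{t-1,p}\ne0$. Since $XY\cP_{t-1,p}\subset\cP_{t-1,p-1}$, the latter space contains a monomial $Q$ of positive degree. In the symmetric case replace $Q$ by $Q(X,Y)+Q(Y,X)$. As $p-1\ge k-1$, we have $Q\in\cL^{k-1}_{t-1,p-1}$. By Euler's identity, $(D_1Q)(1,1)=(\deg Q)\,Q(1,1)\ne0$, and \eqref{eq:step} finishes this case.

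\smallskip
\noindent\emph{The case $|J|=1$.}
Put $i=\iota_a(p)$ and $j=\iota_b(p)$. Then $t=i+j$, and $\cP_{t,p}$ is spanned by $X^\alpha Y^\beta$, where $\alpha=a+im-p$ and $\beta=b+jm-p$. Exchanging the two factors if necessary, we may assume that $i>j$, or that $i=j$ and $a\ge b$. Then $i\ge1$, so $0\le\alpha<m$ by the minimality of $i$. Let
\[
s=m-\alpha,\qquad q=p-s=a+(i-1)m .
\]
If $m=1$, then $q=p-1\ge k-1$. If $m\ge2$, then $q\ge a+2i-2$. This bound is at least $t-1$ unless $i=j$ and $a=b=0$, when it equals $t-2$. Consequently $q\ge k-1$ outside the symmetric case, and $q\ge t-2$ in the symmetric case.

Outside the symmetric case, $Q=Y^{\beta+s}$ belongs to $\cP_{t-1,q}=\cL^{k-1}_{t-1,q}$, and $D_sQ$ is a non-zero multiple of $X^\alpha Y^\beta$.

In the symmetric case $\alpha=\beta$, and we take $Q=Y^m-(-1)^sX^m\in\cP_{t-1,q}$. Since $t+p$ is even,
\[
Q(Y,X)=(-1)^{s+1}Q(X,Y)=(-1)^{t-1+q}Q(X,Y).
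\]
The divisibility condition is void unless $q=t-2$, and then $s$ is even and $Q=Y^m-X^m$. So $Q\in\cL^{t-1}_{t-1,q}$, and $D_sQ=2\frac{m!}{\alpha!}X^\alpha Y^\alpha$.

In both cases \eqref{eq:step} shows that $X^\alpha Y^\beta\in\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series} for $Z(a,\ell)\otimes Z(b,\ell')$]
By \eqref{eq:model}, $U^*$ is a quotient of $M$. On the vectors $\omega^pP$ with $P$ as in \eqref{eq:P}, the quotient map keeps exactly the coordinates $\gamma_i$ with $i\in I$. The space $S^k_t$ is the annihilator in $U_t$ of the image of $\rr^kM_{t-k}$. By Proposition \ref{prop:powers}, the required multiplicity is $|I|-\rho$, where $\rho$ is the rank of the projection of $\cL^k_{t,p}$ onto the coordinates in $I$.

Consider a matrix with $r$ rows and $n$ columns in which any $\min\{r,n\}$ columns are independent. The projection of its kernel onto any $n'$ coordinates has rank
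\begin{equation}\label{eq:rank}
(n-r)_+-(n-n'-r)_+=\min\{n',(n-r)_+\}.
\end{equation}
Outside the symmetric case, $\cL^k_{t,p}$ is the kernel of the Vandermonde matrix $(i^s)$, $0\le s<\kappa$, $i\in J$. So $\rho=\min\{|I|,(|J|-\kappa)_+\}$, which gives (i).

In the symmetric case, the vectors with $\gamma_{t-i}=(-1)^{t+p}\gamma_i$ have free coordinates indexed by $\bar J$. Knowing the $\gamma_i$ with $i\in I$ amounts to knowing the coordinates in $\bar I$. Among the equations $\sum_i\gamma_i(2i-t)^s=0$, $0\le s<\kappa$, those with $s\not\equiv t+p\pmod2$ hold automatically. There remain $\lfloor\kappa/2\rfloor$ equations. Up to non-zero column factors, their matrix is a Vandermonde matrix in the distinct numbers $d^2$, $d\in\bar J$. Now \eqref{eq:rank} gives (ii).
\end{proof}

\subsection{The case \texorpdfstring{$Z(a,\ell)\otimes Z(b,\ell')^*$}{Z x Z*}}

We identify $U$ with $\Hom(Z(a,\ell)^*,W)\subset\Hom(M(a),W)$, using \eqref{eq:model} for both modules. The operator $x_1^{p+\delta}\partial_{x_2}^p$ commutes with $e$ and has weight $\mu=\delta+2p$. It is non-zero on $R_{a+im}$ exactly when $i\ge\iota_a(p)$. So the highest weight vectors of weight $\mu$ in $U_t$ are the maps $T_\gamma$ given by
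\[
T_\gamma(g)=\gamma(i)\,x_1^{p+\delta}\,\partial_{x_2}^pg\qquad(g\in R_{a+im}),
\]
where $\gamma:\Z\to\F$ is supported on $I$.

\begin{proposition}\label{prop:mixed}
$T_\gamma\in\soc^k(U)$ if and only if $\gamma$ agrees on $J$ with a polynomial of degree less than $\kappa=(k-p)_+$. For $\kappa=0$ this means that $\gamma=0$.
\end{proposition}

\begin{proof}
For $\varphi\in\rr$ and $g\in R_{a+sm}$ we have
\[
(\varphi^k\cdot T_\gamma)(g)=\sum_{i=0}^k(-1)^i\binom ki\varphi^{k-i}\,T_\gamma(\varphi^ig).
\]
This element has degree $b+(\ell'-t+s+k)m$, so it is zero in $W$ if $s>t-k$. Let $0\le s\le t-k$, and set $x_1=1$, $x_2=z$. Fix $z_0\in\F$ and write $\varphi=\lambda+\psi$ with $\lambda\in\F$ and $\psi(z_0)=0$. Expanding $\varphi^i=(\lambda+\psi)^i$ inside $T_\gamma$, we find that the value of the above sum at $z_0$ is
\[
(-1)^k\sum_{j=0}^k\binom kj\,\lambda^{k-j}\,(\psi^jg)^{(p)}(z_0)\;\Delta^{k-j}\gamma(s+j),
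\]
where $\Delta\gamma(i)=\gamma(i+1)-\gamma(i)$.

Here $\lambda$, $\psi$ and $g$ vary independently. By polarization, the products $\psi^jg$ span the same space as the $(z-z_0)^n$ with $j\le n\le a+(s+j)m$. So $(\psi^jg)^{(p)}(z_0)$ can be non-zero exactly when $j\le p\le a+(s+j)m$. Note that $\min\{k,p\}=k-\kappa$. By \eqref{eq:sock}, $T_\gamma\in\soc^k(U)$ if and only if
\begin{equation}\label{eq:diff1}
\Delta^{k-j}\gamma(s+j)=0\quad\text{for }0\le s\le t-k,\quad 0\le j\le k-\kappa,\quad s+j\ge\iota_a(p).
\end{equation}
On the other hand, the condition in the statement is
\begin{equation}\label{eq:diff2}
\Delta^\kappa\gamma(i)=0\quad\text{for }\iota_a(p)\le i\le t-\kappa .
\end{equation}
The differences in \eqref{eq:diff1} have order at least $\kappa$ and involve only points of $J$. So \eqref{eq:diff2} implies \eqref{eq:diff1}.

Conversely, assume \eqref{eq:diff1}. Given $i$ as in \eqref{eq:diff2}, take $j=\min\{i,k-\kappa\}$ and $s=i-j$, so that $0\le s\le t-k$. The equation $\Delta^{k-j-\kappa}(\Delta^\kappa\gamma)(i)=0$ expresses $\Delta^\kappa\gamma(i)$ as a linear combination of the $\Delta^\kappa\gamma(i')$ with $i<i'\le s+k-\kappa\le t-\kappa$. Descending induction on $i$ gives \eqref{eq:diff2}.
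\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series} for $Z(a,\ell)\otimes Z(b,\ell')^*$]
The restrictions to $J$ of the polynomials of degree less than $\kappa$ form a space of dimension $\min\{\kappa,|J|\}$. Those vanishing on $J\setminus I$ form a subspace of dimension
\[
\big(\min\{\kappa,|J|\}-|J|+|I|\big)_+=\big(|I|-(|J|-\kappa)_+\big)_+ .
\]
By Proposition \ref{prop:mixed}, this is the multiplicity of $V(\mu)$ in $S^k_t$.
\end{proof}

\section{Isomorphisms between tensor products}

In \cite[Theorem 4.3]{CG1}, the two factors of $U$ are recovered, for $m\ne2$, from $\soc(U)$, $\soc(U^*)$ and the greatest weight of $U$. For $m=2$ these data do not suffice. Indeed, by Theorem \ref{thm:length2}, both $Z(0,1)\otimes Z(1,1)^*$ and its dual $Z(1,1)\otimes Z(0,1)^*$ have socle $V(1)\oplus V(3)$. We therefore use a different invariant.

\subsection{A character in two variables}

Let $e_0=x_1^m\in\rr$. It acts on a $\g_m$-module $U$ as a nilpotent operator that raises weights by $m$, so it has a Jordan basis of weight vectors. Thus $U$ is a direct sum of \emph{strings} $\langle v,e_0v,\dots,e_0^{n-1}v\rangle$. The length $n$ and the mean weight $\nu$ of the strings are determined by the ranks of the powers of $e_0$ on the weight spaces. Define
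\[
\Phi_U(z,q)=\sum_{\text{strings}}z^{\nu}\,[n]_q\ \in\Z[z^{\pm1/2},q^{\pm1}],\qquad [n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}.
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi_{U\otimes U'}=\Phi_U\Phi_{U'}$ and $\Phi_{U^*}(z,q)=\Phi_U(z^{-1},q)$. Moreover, $\Phi_{Z(a,\ell)^*}=z^{\ell m/2-a}\,\Psi_{a,\ell}$, where
\[
\Psi_{a,\ell}(z,q)=\sigma_a(z)\,[\ell+1]_q+\sigma_{m-1}(z)\sum_{i=1}^{\ell}z^{-3im/2}\,[\ell+1-i]_q
\]
and $\sigma_n(z)=1+z^2+\dots+z^{2n}$.
\end{lemma}

\begin{proof}
On a string, $e_0$ and $\frac2m(h-\nu)$ are the raising operator and the semisimple element of an auxiliary $\slt$-triple acting irreducibly, with character $[n]_q$. Decomposing a product of two strings under this triple gives the first formula. The dual of a string has the same length and the opposite mean weight, which gives the second.

In the model \eqref{eq:model}, the monomials form a Jordan basis. A string of length $\ell+1$ starts at each $x_1^ux_2^{a-u}$, $0\le u\le a$, and its mean weight is $2u-a+\ell m/2$. For $1\le i\le\ell$ and $0\le u<m$, a string of length $\ell+1-i$ starts at $x_1^ux_2^{a+im-u}$, and its mean weight is $2u-a-im+(\ell-i)m/2$. Adding these contributions gives the last formula.
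\end{proof}

\subsection{Unique factorization}

\begin{theorem}\label{thm:factorization}
Let $m\ge1$, and let $V_1,\dots,V_r$ and $W_1,\dots,W_s$ be uniserial $\g_m$-modules of type $Z$, none of them isomorphic to $V(0)$. If
\[
V_1\otimes\dots\otimes V_r\simeq W_1\otimes\dots\otimes W_s,
\]
then $r=s$ and, after reordering, $V_i\simeq W_i$ for all $i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Phi} we have
\begin{equation}\label{eq:prod}
\prod_i\Phi_{V_i}=\prod_j\Phi_{W_j}
\end{equation}
in an integral domain, and we use only this identity. After cancelling, we may assume that no $V_i$ is isomorphic to any $W_j$. We must show that both products are then empty.

We evaluate in the field $\CC((z^{1/2}))$ at points $q=z^{-3m/2}w$, where $w$ is a unit of $\CC[[z]]$. At such a point
\[
[n]_q=z^{-3m(n-1)/2}\sum_{j=0}^{n-1}z^{3mj}\,w^{n-1-2j}
\]
has order $-3m(n-1)/2$ in $z$, and in particular it is not zero. We make two observations.
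\begin{enumerate}[(a)]
\item $\Phi_{Z(a,\ell)}$ vanishes at none of these points, for any $a,\ell\ge0$. Indeed, the first term of $\Psi_{a,\ell}(z^{-1},q)$ has order $-2a-3m\ell/2$. The term of index $i\ge1$ has the larger order $3im-2m+2-3m\ell/2$.
\item The expression $z^{3m\ell/2}\,\Psi_{a,\ell}(z,z^{-3m/2}w)$ is a polynomial in $z$ and $w^{\pm1}$ congruent to $1+w+\dots+w^\ell$ modulo $z$. So it can vanish only if $w(0)^{\ell+1}=1$. If $\ell\ge1$, Hensel's lemma provides a zero $w$ for which $w(0)$ is a primitive $(\ell+1)$-th root of unity.
\end{enumerate}

Suppose that some $Z(a,\ell)^*$ with $\ell\ge1$ occurs in \eqref{eq:prod}. Choose one with $\ell$ maximal over both sides, and take the zero of $\Psi_{a,\ell}$ given by (b). Some factor on the other side vanishes at this point. By (a), it is $\Phi_{Z(b,\ell')^*}$ with $\ell'\ge1$. By (b), $\ell+1$ divides $\ell'+1$, so $\ell'=\ell$ by maximality. At this point we then have
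\[
0=\Psi_{a,\ell}-\Psi_{b,\ell}=\big(\sigma_a(z)-\sigma_b(z)\big)\,[\ell+1]_q .
\]
Hence $a=b$, and the two sides have a common factor, contrary to our assumption.

So no $Z(a,\ell)^*$ with $\ell\ge1$ occurs. Replacing $z$ by $z^{-1}$ in \eqref{eq:prod} replaces every module by its dual, so no $Z(a,\ell)$ with $\ell\ge1$ occurs either. Any remaining factor is $\Phi_{V(a)}=z^{-a}\sigma_a(z)$ with $a\ge1$. If $a$ is the largest value that occurs, then $z=\exp(\pi\sqrt{-1}/(a+1))$ is a zero of $\sigma_a$ and of no $\sigma_b$ with $b<a$. Thus $V(a)$ occurs on both sides, again a contradiction. Both products are therefore empty.
\end{proof}

\end{document}
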